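\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\one}{\mathbf 1}

\title{The range of the graph monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma=\langle x\rangle$ be infinite cyclic. The graph $\Gamma$-monoid of a directed graph is the positive cone of the graded Grothendieck group of its Leavitt path algebra.

We determine which $\Gamma$-monoids come from finite graphs. They are the positive cones of dimension groups which are generated by finitely many comparable elements and atoms, and whose composition factors have nonnegative net traces. Sinks, sources and any number of strongly connected components are allowed. We also determine which order-units occur. This gives the exact range of the invariant in the Graded Classification Conjecture for finite graphs, and of Krieger's dimension triple for all shifts of finite type.

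The main step shows that gluing is never obstructed: arbitrary graphs realizing the composition factors can be joined into a graph realizing the whole monoid. To realize the factors, we derive the integer case of the Generalized Spectral Conjecture of Boyle and Handelman from a theorem of Kim, Ormes and Roush.
\end{abstract}

\maketitle

\section{Introduction}

A finite directed graph $E$ presents a Leavitt path algebra, a graph $C^*$-algebra and a shift of finite type. One invariant is shared by all three. Let $\Gamma$ be the infinite cyclic group generated by $x$. The \emph{graph $\Gamma$-monoid} $M_E^\Gamma$, also called the talented monoid \cite{HL}, is the commutative monoid with $\Gamma$-action generated by the vertices of $E$ subject to the relations
\[v=\sum_{\mathbf s(e)=v}x\,\mathbf r(e),\]
one for each vertex $v$ which is not a sink. It is the positive cone of the graded Grothendieck group of the Leavitt path algebra. When $E$ has no sinks, it carries the same information as Krieger's dimension triple \cite{Hdyn}. For example, a single vertex gives $\Z^+[\Gamma]$, a single loop gives $\Z^+$, and a vertex with two loops gives $\Z^+[\frac12]$ with $x$ acting as $\frac12$.

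Two questions are asked of any invariant: which objects it separates and which values it takes. The Graded Classification Conjecture \cite{Hcl} concerned the first. Bilich and Dor-On \cite{BD} recently disproved it by showing that, for essential graphs, graded Morita equivalence is strong shift equivalence. The monoid itself classifies such graphs up to shift equivalence.

The second question has been answered for several neighbouring invariants. Ara and Pardo \cite{AP} found the finitely generated monoids which are ungraded graph monoids. Eilers, Katsura, Tomforde and West \cite{EKTW} computed ranges of $K$-theoretic invariants of graph algebras with one ideal. Va\v s realized certain dimension groups with a group action by graded rings \cite{Vdim}, and decided which graded matrix algebras are Leavitt path algebras \cite{Vmat}. For $M_E^\Gamma$, the question contains a conjecture of Boyle and Handelman \cite{BH91,BH93} already when $E$ is strongly connected and aperiodic. Kim, Ormes and Roush \cite{KOR} found the possible eigenvalues in this case. The possible modules were known when the eigenvalues are integers \cite{BH93}; see \cite{BS} for an account. For reducible graphs one must also understand how the pieces fit together. The closest earlier work that we know is Handelman's study of the resulting extensions of dimension groups \cite{Han82}.

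Hazrat and Va\v s \cite{HV} showed how much of $E$ is recorded by comparing an element with its shifts. They call $a$ \emph{comparable} if $a\geq x^na$ for some positive integer $n$, and they prove that $a<x^na$ never occurs. Comparability turns out to be the notion needed to describe the range. Consider the following conditions on a $\Gamma$-monoid $M$.
\begin{enumerate}
\item[(R1)] $M$ is the positive cone of a dimension group.
\item[(R2)] $M$ is generated, as a $\Gamma$-monoid, by finitely many elements, each of which is comparable or an atom.
\item[(R3)] For every composition factor $N$ of $M$ of finite rank, all exponents $o_n$ in the expansion
\[\det(1-tx^{-1}\mid N)=\prod_{n\geq1}(1-t^n)^{o_n}\]
are nonnegative.
\end{enumerate}
Our main result, Theorem \ref{main}, is the following.
\begin{itemize}
\item[] \emph{A $\Gamma$-monoid is the graph $\Gamma$-monoid of a finite graph if and only if it satisfies {\rm(R1)}, {\rm(R2)} and {\rm(R3)}.}
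\end{itemize}
The conditions do not mention a dominant eigenvalue, integrality or finite presentation, and they put no restriction on the extensions between the factors. Everything of this kind follows from (R1) and (R2). The composition factors match the parts of the graph as in the table below.

\begin{center}
\begin{tabular}{|l|l|}\hline
{\bf Composition factor} & {\bf Part of the graph}\\ \hline\hline
It has an atom which is not periodic. & A sink.\\ \hline
It has an atom of period $p$. & A component which is a cycle of length $p$.\\ \hline
It has no atoms. & Any other component containing a cycle.\\ \hline
\end{tabular}
\end{center}

The proof has three parts. In Section \ref{sec_perron}, we show that a module with an admissible spectrum has a nonnegative presentation (Theorem \ref{perron}). We compare presentations over a ring of convergent integer power series, of the kind studied by Harbater \cite{Har}, and show that the approximation error can be absorbed without losing positivity. The use of polynomial matrices and of truncated power series follows \cite{KOR}. In Section \ref{sec_simple}, we describe the simple $\Gamma$-monoids satisfying (R1) and (R2). The link between dominant eigenvalues and stationary dimension groups used there goes back to Handelman \cite{Han81}; see also \cite{BMT}. In Section \ref{sec_lifting}, we prove that graph relations lift along every extension satisfying (R1) and (R2) (Proposition \ref{lifting}).

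Section \ref{sec_range} contains the main theorem and examples showing that the conditions are needed. It also shows that the components of the graph can be prescribed (Corollary \ref{prescribed}) and describes the possible order-units (Theorem \ref{pointed}). All graphs in this paper are finite, and we make no claim about infinite ones. The proofs use only monoids, matrices and power series.

\section{Prerequisites, notation and preliminaries}

\subsection{Dimension $\Gamma$-monoids}
We write $\Z^+$ for the nonnegative integers. A \emph{$\Gamma$-monoid} is a commutative monoid on which $\Gamma$ acts by automorphisms. We write $a\leq b$ if $b=a+c$ for some $c$. An \emph{atom} is a nonzero element which is not a sum of two nonzero elements. An element $a$ is \emph{periodic} if $a=x^na$ for some $n>0$.

A \emph{dimension group} is a directed, unperforated ordered abelian group with the Riesz decomposition property. If $M$ satisfies (R1), then $G(M)$ denotes its group, and the \emph{rank} of $M$ is $\dim G(M)\otimes\Q$. Such a monoid is cancellative and has the refinement property.

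An \emph{order-ideal} is a submonoid $I$ such that $a\leq b\in I$ implies $a\in I$. The quotient $M/I$ identifies $a$ and $a'$ when $a+b=a'+b'$ for some $b,b'\in I$. Order-ideals and quotients inherit (R1) by \cite[Proposition 3.1]{G}. A nonzero $\Gamma$-monoid is \emph{simple} if it has no $\Gamma$-invariant order-ideals ($\Gamma$-order-ideals) other than $0$ and itself. A \emph{composition factor} of $M$ is a simple quotient $J/I$ of two $\Gamma$-order-ideals of $M$.

\begin{lemma}\label{lifts}
Let $M$ satisfy {\rm(R1)} and let $I$ be a $\Gamma$-order-ideal.
\begin{enumerate}[\upshape(1)]
\item Two lifts of an element of $M/I$ have a common lower bound which is a lift of that element.
\item Every lift of $\bar a+\bar b$ is the sum of a lift of $\bar a$ and a lift of $\bar b$.
\item If $M$ satisfies {\rm(R2)}, then so do $I$ and $M/I$, and $M$ has finitely many $\Gamma$-order-ideals.
\end{enumerate}
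\end{lemma}
\begin{proof}
For (1), refine an equation $a+i=a'+i'$ with $i,i'\in I$. For (2), refine an equation $c+i=a+b+i'$. For (3), a $\Gamma$-order-ideal is generated by those generators of $M$ which it contains. The image of a comparable element is comparable, and the image of an atom is an atom or zero by (2).
\end{proof}

\subsection{Graphs and polynomial matrices}
Let $A$ be a square matrix over $x\Z^+[x]$. An index with zero row is a \emph{sink}. Let $M_A$ be the $\Gamma$-monoid with generators $v_j$ and relations $v_j=\sum_{l}A_{jl}v_l$ for the indices $j$ which are not sinks. The \emph{graph of $A$} has the indices as vertices and a new path of length $k$ from $j$ to $l$ for each monomial $x^k$ of $A_{jl}$, counted with multiplicity. Its graph $\Gamma$-monoid is $M_A$.

We call $A$ \emph{reduced} if every index is a sink or lies on a cycle. The vertices of a finite graph which are neither can be eliminated by substitution. Hence the graph $\Gamma$-monoids of finite graphs are exactly the monoids $M_A$ with $A$ reduced. The \emph{blocks} of $A$ are the classes of mutually reachable indices on cycles. We write $A_K$ for the principal submatrix on $K$, and call $A$ \emph{irreducible} if all its indices form one block.

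For a block $K$, let $\lambda_K\geq1$ be the number for which the real matrix $A_K(1/\lambda_K)$ has spectral radius $1$, and let $(\xi_j)_{j\in K}$ be a positive vector fixed by this matrix. We have $\lambda_K=1$ exactly when $K$ is a single cycle, and then we take $\xi_j=1$.

A \emph{state} is a pair $\omega=(j,m)$ consisting of an index $j$ and a \emph{level} $m\in\Z$. Put $v_\omega=x^mv_j$, and put $\xi(\omega)=\lambda_K^{-m}\xi_j$ if $j\in K$. Each monomial $x^k$ of $A_{jl}$ gives an arrow $(j,m)\to(l,m+k)$, so that
\[v_\omega=\sum_{\omega\to\omega'}v_{\omega'}\]
when $\omega$ is not a sink. A \emph{descendant} of $\omega$ is the end of a path starting at $\omega$, possibly of length zero. A function $y$ on states is extended additively to finite formal sums $\alpha$ of states; thus we write $v(\alpha)$ and $y(\alpha)$. An \emph{expansion} of $\alpha$ is obtained by repeatedly replacing a state which is not a sink by the sum of its successors. The Confluence Lemma of \cite{HV} states that
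\begin{center}
$v(\alpha)=v(\alpha')$ if and only if $\alpha$ and $\alpha'$ have a common expansion.
\end{center}
We refer to this as \emph{confluence}.

\begin{lemma}\label{necessary}
If $A$ is reduced, then $M_A$ satisfies {\rm(R1)} and {\rm(R2)}. Each of its composition factors is isomorphic to $\Z^+[\Gamma]$ or to $M_{A_K}$ for a block $K$.
\end{lemma}
\begin{proof}
The relations at states of level between $-n$ and $n$, on the states which have such a level or occur in these relations, define a free commutative monoid. Since $M_A$ is the direct limit of these, (R1) holds. Sinks are atoms and indices on cycles are comparable, so (R2) holds.

Let $H$ be a set of indices closed under arrows. By confluence, the $v_j$ with $j\in H$ generate a $\Gamma$-order-ideal isomorphic to $M_{A_H}$. It contains no other $v_j$, because every expansion of $(j,0)$ contains the index $j$ or an index of its block. Every $\Gamma$-order-ideal has this form, and the quotient is presented by the submatrix on the complement of $H$. So a composition factor comes from one sink or one block.
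\end{proof}

\subsection{Net traces}
A polynomial $f\in\Q[t]$ with $f(0)=1$ has a unique expansion $f=\prod_{n\geq1}(1-t^n)^{o_n}$. The exponents are integers if $f\in\Z[t]$. When $f=\det(I-tD)$, the number $no_n$ is the $n$-th \emph{net trace} of $D$. For $N$ of finite rank, let $f_N$ be the determinant of $1-tx^{-1}$ on $G(N)\otimes\Q$. This is the polynomial in (R3).

If $A$ is irreducible, then $f_{M_A}=\det(I-A(t))$, and $o_n$ is the number of periodic orbits of length $n$ of the edge shift of the graph of $A$ \cite[\S6.4]{LM}. So $o_n\geq0$. If this graph is aperiodic, Perron--Frobenius theory shows that a nonzero element of $G(M_A)$ lies in $M_A$ exactly when the functional $v_\omega\mapsto\xi(\omega)$ is positive on it.

We call $f\in\Z[t]$ with $f(0)=1$ \emph{admissible} if all $o_n$ are nonnegative, $f$ has a simple zero $1/\lambda\in(0,1)$, and all its other zeros have larger modulus. A nonnegative matrix is \emph{primitive} if some power of it is positive.

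\begin{theorem}[Kim, Ormes and Roush \cite{KOR}]\label{KOR}
If $f$ is admissible, then $f=\det(I-tB)$ for a primitive integer matrix $B$.
\end{theorem}

\section{Nonnegative presentations}\label{sec_perron}

For square matrices over $\Z[t]$, we write $F\sim F'$ if they differ by elementary row and column operations over $\Z[t]$ and by adding or removing identity blocks. Equivalent matrices have the same determinant and present isomorphic $\Z[t,t^{-1}]$-modules. If a principal block of $F$ is unitriangular up to reordering, then $F$ is equivalent to the Schur complement of that block.

\subsection{Convergent integer power series}
Fix $0<r<1$. Let $\cO$ be the ring of series in $\Z[[t]]$ with radius of convergence larger than $r$, and let $\Delta=\{|t|\leq r\}\subset\mathbb C$. Put $\|\sum g_nt^n\|=\sum|g_n|r^n$. The norm of a matrix is the sum of the norms of its entries. If $g,b\in\cO$, $b(0)=1$ and $g/b$ has no pole in $\Delta$, then $g/b\in\cO$.

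\begin{lemma}\label{units}
Let $a,b\in\cO$ have no common zero in $\Delta$. If $b(0)=1$ and $b$ has no zero in $[-r,r]$, then $a+sb$ is a unit for some $s\in\cO$.
\end{lemma}
\begin{proof}
We may assume that $b$ has a zero in $\Delta$. Let $q\in\R[t]$ have the same zeros in $\Delta$ as $b$, with multiplicities, and no others. Let $Q=\R[t]/(q)$ and $d=\dim Q$, and fix a norm $|\cdot|$ on $Q$. Since $q$ has no real roots, every unit of $Q$ is an exponential. So the image of $a$ in $Q$ is $\exp\beta$ for some $\beta$.

In $Q$, the element $t$ is invertible and $t^n\to0$. Put $\ell_n=\log(1-t^n)$. As $n\to\infty$, the vectors $t^{-n}\ell_{n+i}$ with $0\leq i<d$ converge to the basis $-t^i$. Hence there are $n_0$ and $C$ such that, for $n\geq n_0$, every $\gamma\in Q$ can be written as
\[\gamma=\sum_{i=0}^{d-1}c_{n+i}\ell_{n+i}+\gamma',\qquad c_{n+i}\in\Z,\quad |c_{n+i}|\leq C(1+|t^{-n}\gamma|),\quad |t^{-n}\gamma'|\leq C.\]
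Apply this to $\beta$ with $n=n_0$, to the remainder with $n=n_0+d$, and so on. We get $\beta=\sum c_n\ell_n$ with bounded integers $c_n$. The product $u=\prod(1-t^n)^{c_n}$ converges for $|t|<1$, is a unit of $\cO$, and equals $a$ in $Q$. So $s=(u-a)/b$ lies in $\cO$.
\end{proof}

We use P\'al's theorem \cite{Pal}: a continuous real function on $[-r,r]$ with an integer value at $0$ is a uniform limit of polynomials with integer coefficients.

\begin{lemma}\label{diagonal}
Let $F$ be a square matrix over $\cO$ with $F(0)=I$. Suppose that $f=\det F$ has at most one zero in $\Delta$, counted with multiplicity. Then elementary operations over $\cO$ transform $F$ into $\operatorname{diag}(1,\ldots,1,f)$.
\end{lemma}
\begin{proof}
We use induction on the size $m$, and may assume $m\geq2$. The matrix $F$ is invertible on $\Delta$ except at one point at most, where it has rank $m-1$. So some row vanishes nowhere on $\Delta$. After conjugating by a signed permutation matrix of determinant $1$, this is the first row $a=(a_1,\ldots,a_m)$, and $a(0)=e_1$.

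Choose a continuous $g\colon[-r,r]\to SO(m)$ with $g(0)=I$ and $a(t)g(t)=|a(t)|e_1$. For a fine partition $(\theta_k)$ of $[0,1]$, the function $g$ is the product of the functions $g(\theta_{k-1}t)^{-1}g(\theta_kt)$, which are close to $I$ and equal to $I$ at $0$. Gaussian elimination writes a matrix of $SL_m(\R)$ near $I$ as a product of elementary matrices, whose entries depend continuously on it and are integers at $I$. By P\'al's theorem, $g$ is therefore uniformly approximated by products of elementary matrices over $\Z[t]$ which equal $I$ at $0$. So column operations arrange that $a_1>0$ on $[-r,r]$, keeping $F(0)=I$.

At each of the finitely many zeros of $a_1$ in $\Delta$, some other $a_i$ is nonzero. Adding a suitable integer combination of the later columns to the second, we arrange that $a_2$ is nonzero at all of them. By Lemma \ref{units}, another column operation makes $a_2$ a unit. Now we can make $a_1=1$ and clear the first row and column. The remaining block has determinant $f$, and its value at $0$ lies in $SL_{m-1}(\Z)$. Constant elementary operations make this value $I$, and the induction hypothesis applies.
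\end{proof}

\subsection{Absorbing small perturbations}
Next, we find a presentation of an admissible polynomial with enough room to absorb errors. Let $E_{ij}$ denote a matrix unit.

\begin{lemma}\label{room}
Let $f$ be admissible and $m_0$ a positive integer. There are a primitive integer matrix $B_0$ with spectral radius $\mu>1$, a set $\Sigma$ of $m\geq m_0$ indices meeting every cycle of $B_0$, indices $i,j\in\Sigma$ and an integer $k\geq2$ such that $f$ has at most one zero in $|t|\leq1/\mu$ and
\[F_0=I-tB_0-(m+2)t^kE_{ij}\]
has determinant $f$.
\end{lemma}
\begin{proof}
Take $B$ from Theorem \ref{KOR}. We may assume that there is a vertex $i$ for which the number of paths of length $k$ which start at $i$ and do not return to $i$ is unbounded in $k$. Indeed, choose distinct closed paths $p,q$ of equal length at one vertex. For large $n$, the concatenations of $p^np$ and $p^nq$ have growth rate strictly between $1$ and $\lambda$. So they all avoid some finite path. Pass to the higher block graph which has that path as a vertex $i$. This changes neither primitivity nor $\det(I-tB)$.

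Let $m$ be the larger of $m_0$ and the size of $B$. Put $i$ first and write $B=\left(\begin{smallmatrix}b_0&b\\c&B'\end{smallmatrix}\right)$. Add $X=\sum_{n=1}^{k-1}t^nbB'^{\,n-1}$ times the other rows of $I-tB$ to row $i$. The result is $I-P_k$, where $P_k$ agrees with $tB$ outside row $i$, and row $i$ of $P_k$ is
\[\bigl(tb_0+tXc,\;\; t^kbB'^{\,k-1}\bigr).\]
Thus $\det(I-P_k)=f$. There is an index $j$ such that the $j$-th entry of $bB'^{\,k-1}$ is at least $m+3$ for infinitely many $k$. For such $k$, the matrix $P_k^0=P_k-(m+2)t^kE_{ij}$ is nonnegative and has the same monomials as $P_k$. Moreover,
\[\det(I-P_k^0)=f+(m+2)t^k\phi,\]
where $\phi$ is a cofactor of $I-tB$ which does not depend on $k$.

Choose $t_1\in(1/\lambda,1)$ so that $f$ has only one zero in $|t|\leq t_1$. Then $f(t_1)<0$. Fix one of the above $k$ with $k>m$ and $\det(I-P_k^0)(t_1)<0$. In $P_k$, every index leads to $i$, and every index on a cycle is reachable from $i$. So deleting the indices not reachable from $i$ changes neither determinant, and it makes $P_k$ and $P_k^0$ irreducible. Since $f$ has a unique zero of least modulus, the graph of $P_k$ is aperiodic. The graph of $P_k^0$ is then aperiodic too.

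Let $B_0$ be the adjacency matrix of the graph of $P_k^0$. It has more than $m$ vertices. Let $\Sigma$ be a set of $m$ of them containing the indices of $P_k^0$. Then $\det F_0=\det(I-P_k)=f$. Finally, $\det(I-tB_0)$ is negative at $t_1$, so $1/\mu<t_1$.
\end{proof}

\begin{lemma}\label{absorb}
Let $F_0$ be as in Lemma \ref{room} and let $r=1/\mu$. If $\Theta$ is a matrix over $\Z[t]$ supported on $\Sigma\times\Sigma$ and $\|\Theta\|$ is sufficiently small, then $F_0-\Theta\sim I-A$ for an irreducible matrix $A$ over $t\Z^+[t]$.
\end{lemma}
\begin{proof}
Let $L$ be a large integer, to be chosen below, and suppose $\|\Theta\|\leq r^{2L}$. Since the coefficients are integers, $t^{2L}$ divides $\Theta$. Write $\Theta=\iota\Theta'\iota^T$, where $\Theta'$ is $m\times m$ and $\iota$ is the inclusion matrix of $\Sigma$.

Let $\one\in\Z^{m+2}$ be the column of ones. Let $Y$ have the rows $e_l-e_{m+1}$ and $Z$ the columns $e_l-e_{m+2}$, for $1\leq l\leq m$. Then $Y\one=0$, $\one^TZ=0$ and $YZ=I$. Put
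\[v=t\,e_i\one^T+t^L\iota Y,\qquad u=t^{k-1}\one e_j^T+t^{-L}Z\Theta'\iota^T.\]
Then $vu=(m+2)t^kE_{ij}+\Theta$, so
\[F_0-\Theta\sim\begin{pmatrix}I-tB_0&-v\\-u&I\end{pmatrix}.\]

Let $R=(I-tB_0)^{-1}$. The entries of $B_0^n$ are at most $C\mu^n$, and at least $c\mu^n$ for large $n$, with $c>0$. First drop the second summands of $u$ and $v$. Then the entries of $uR$, $Rv$ and $uRv$ have nonnegative coefficients, and the $n$-th ones are at least $c'\mu^n$ for $n\geq n_1$, where $c'>0$ and $n_1$ do not depend on $L$. The second summands are divisible by $t^L$ and have norm $O(r^L)$. So they do not change the coefficients of degree below $L$, and they change those of degree $n$ by $O(r^L)\mu^n$. Hence, for large $L$, all coefficients of $uR$, $Rv$ and $uRv$ are nonnegative, and they are positive in degrees at least $n_1$.

Choose $n\geq n_1$ larger than the degrees of $u$ and $v$. Let $X$ and $X'$ be the truncations of $uR$ and $Rv$ to degrees at most $n$. Add $X$ times the first block row to the second. Then add the first block column times $X'$ to the second. We obtain
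\[\begin{pmatrix}I-tB_0&-v'\\-u'&I-w'\end{pmatrix},\quad u'=t^{n+1}(uR)_nB_0,\quad v'=t^{n+1}B_0(Rv)_n,\quad w'=Xv+u'X',\]
where the subscript denotes the coefficient of $t^n$. All entries of $u'$ and $v'$ are positive monomials, and $w'$ has degree at most $2n+1$. The Schur complement has not changed, so $uRv=w'+u'Rv'$. As $t^{2n+2}$ divides $u'Rv'$, the matrix $w'$ is a truncation of $uRv$. So it has entries in $t\Z^+[t]$. Take $A=\left(\begin{smallmatrix}tB_0&v'\\u'&w'\end{smallmatrix}\right)$.
\end{proof}

\begin{theorem}\label{perron}
Let $D$ be a square integer matrix such that $f=\det(I-tD)$ is admissible. Then $I-tD\sim I-A$ for an irreducible matrix $A$ over $t\Z^+[t]$, and the graph of $A$ is aperiodic.
\end{theorem}
\begin{proof}
Apply Lemma \ref{room} with $m_0$ the size of $D$, and put $r=1/\mu$. The indices outside $\Sigma$ carry no cycle. So eliminating them from $F_0$ gives an $m\times m$ polynomial matrix $F'$ with $F'(0)=I$ and determinant $f$. Enlarge $I-tD$ by an identity block to an $m\times m$ matrix $F$.

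By Lemma \ref{diagonal}, $F'=UFV$, where $U$ and $V$ are products of elementary matrices over $\cO$. Truncating the entries of the factors gives products $U',V'$ of elementary matrices over $\Z[t]$ for which $\Theta=F'-U'FV'$ has norm as small as we wish. By Lemma \ref{absorb},
\[I-tD\sim U'FV'=F'-\Theta\sim F_0-\Theta\sim I-A.\]
Since $\det(I-A)=f$ has a unique zero of least modulus, the graph of $A$ is aperiodic.
\end{proof}

Two integer matrices $D,D'$ are shift equivalent over $\Z$ exactly when $I-tD$ and $I-tD'$ present isomorphic $\Z[t,t^{-1}]$-modules (see \cite[\S2]{BS}). So Theorem \ref{perron} says that $D$ is shift equivalent over $\Z$ to a primitive matrix, as conjectured in \cite{BH91,BH93}.

\section{Characterization of simple graph monoids}\label{sec_simple}

In this section, $N$ is a simple $\Gamma$-monoid satisfying (R1) and (R2).

\begin{lemma}\label{forward}
\begin{enumerate}[\upshape(1)]
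\item If $N$ has an atom, then $N$ is isomorphic to $\Z^+[\Gamma]$ or to $\Z^+[\Gamma]/(x^p=1)$ for some $p>0$.
\item Suppose that $N$ has no atoms, and let $a_1,\ldots,a_s$ be nonzero comparable generators. Then every element is a sum of elements $x^ka_j$ with $k\geq0$. Moreover, $N$ has finite rank and $f_N\in\Z[t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By refinement, the distinct shifts of an atom freely generate a $\Gamma$-order-ideal.

(2) Choose $n>0$ with $a_j\geq x^na_j$ for all $j$, and put $c=\sum_j\sum_{k=0}^{n-1}x^ka_j$. Then $xc\leq c$. Let $X$ be the set of elements $x^ka_j$ such that $k\leq0$ and $x^ka_j\leq c$. We claim that $X$ is finite.

If not, there is a shift $b$ of a generator such that $h=b-x^nb$ is nonzero and $x^{-nl}b\leq c$ for all $l\geq0$. By telescoping, $\sum_{l=1}^Lx^{-nl}h\leq c$ for all $L$. By simplicity, $c\leq\sum_{i=1}^qx^{t_i}h$ for some integers $t_i$. Write $t_i=r_i+nt_i'$ with $0\leq r_i<n$, and choose a positive integer $l_0$ larger than every $t_i'$. Then
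\[(q+1)c\;\leq\sum_{l=l_0}^{l_0+q}x^{-nl}c\;\leq\sum_{i=1}^qx^{r_i}\sum_{l=l_0}^{l_0+q}x^{-n(l-t_i')}h\;\leq\sum_{i=1}^qx^{r_i}c\;\leq qc.\]
This is impossible, so $X$ is finite.

An element of $X$ is not an atom, so it is a sum of strictly smaller shifts of generators. By induction on the finite ordered set $X$, it is a sum of elements $x^ka_j$ with $k>0$. In particular, $a_i=\sum_jP_{ij}a_j$ for a matrix $P$ over $x\Z^+[x]$. Iterating gives the first assertion. The polynomial $\det(I-P)$ has constant term $1$ and annihilates $G(N)$. So $x^{-1}$ satisfies a monic integer polynomial, and the remaining assertions follow.
\end{proof}

A \emph{trace} on a monoid is a nonzero additive map to $[0,\infty)$. We use two standard facts about a dimension group with no proper nonzero order-ideals \cite[Chapters 4 and 10]{G}. Its traces form the cone over a nonempty Choquet simplex. A nonzero element is positive exactly when all traces are positive on it.

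\begin{proposition}\label{simple}
Suppose that $N$ has finite rank.
\begin{enumerate}[\upshape(1)]
\item We have $N=N_0\oplus xN_0\oplus\cdots\oplus x^{p-1}N_0$ for an order-ideal $N_0=x^pN_0$. There are a trace $\tau$ on $N_0$ and a number $\mu\geq1$ such that
\[\tau(x^pg)=\mu^{-p}\tau(g),\qquad N_0=\{0\}\cup\{g\in G(N_0)\mid\tau(g)>0\}.\]
Either $N_0=\Z^+$, $\tau$ is the identity and $\mu=1$, or $\tau(G(N_0))$ is dense in $\R$ and $\mu>1$.
\item We have $N\cong M_A$ for an irreducible matrix $A$ if and only if all exponents $o_n$ of $f_N$ are nonnegative.
\end{enumerate}
\end{proposition}
\begin{proof}
If $N$ has an atom, then $N\cong M_{(x^p)}$ by Lemma \ref{forward}, and both claims are clear. Assume that it has none.

The group of an order-ideal is pure in $G(N)$. So finite rank gives a minimal nonzero order-ideal $N_0$. By refinement, its distinct shifts form a direct sum which is an order-ideal. There are finitely many of them, say $p$, and their sum is $N$ by simplicity. Put $y=x^p$ and $G_0=G(N_0)$.

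Let $z$ be a positive power of $y$. Taking $N_0$-components in Lemma \ref{forward}(2), we find a finite set $F_z\subseteq N_0\setminus\{0\}$ such that
\begin{equation}\label{gen}
\text{$N_0$ is generated as a monoid by the elements $z^kb$ with $k\geq0$ and $b\in F_z$.}
\end{equation}
A finite-dimensional Choquet simplex has finitely many extreme points. So we can choose $z$ such that $\tau_i\circ z=\theta_i\tau_i$ for every extreme trace $\tau_i$. If $\theta_1\leq\theta_2$, then \eqref{gen} gives $\tau_1\leq C\tau_2$ for some $C$, and extremality makes $\tau_1$ and $\tau_2$ proportional. Hence there is only one trace $\tau$ up to scalars, and it determines the order. Write $\tau\circ y=\lambda^{-1}\tau$. Since there are no atoms, $\tau$ takes arbitrarily small positive values. So its range is dense, and $\lambda>1$ by \eqref{gen}. This proves (1), with $\mu=\lambda^{1/p}$.

We claim that $\lambda$ is a simple eigenvalue of $y^{-1}$ and exceeds the moduli of the others. Otherwise there is a real functional $\phi$ on $G_0$, not proportional to $\tau$, of one of two kinds.
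\begin{itemize}
\item It is the real or imaginary part of a functional $\psi$ with $\psi\circ y=\nu^{-1}\psi$ and $|\nu|\geq\lambda$.
\item It satisfies $\phi\circ y=\lambda^{-1}(\phi+\tau)$.
\end{itemize}
In both cases, there is $C$ with $\phi(y^kb)\geq-C\tau(y^kb)$ for all $k\geq0$ and $b\in F_y$. By \eqref{gen}, $\phi+C\tau$ is a trace. This contradicts uniqueness and proves the claim.

Only the converse in (2) remains. Let $L$ be the subgroup generated by the elements $y^{-k}b$ with $k\geq0$ and $b\in F_y$. It is free of finite rank by Lemma \ref{forward}. Also $y^{-1}L\subseteq L$ and $G_0=\bigcup_ky^kL$. If $D$ is the matrix of $y^{-1}$ on $L$, then $I-yD$ presents $G_0$ over $\Z[y,y^{-1}]$, and $f_N(t)=\det(I-t^pD)$. So the exponents of $\det(I-tD)$ are the numbers $o_{pn}$, and this polynomial is admissible.

Theorem \ref{perron} gives an irreducible matrix $A(y)$ with aperiodic graph, and a module isomorphism from $G(M_{A(y)})$ to $G_0$. Each group is ordered by an eigenfunctional for the simple eigenvalue $\lambda$. So this isomorphism or its negative maps $M_{A(y)}$ onto $N_0$. Hence $N\cong M_{A(x^p)}$.
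\end{proof}

\section{Lifting the graph relations}\label{sec_lifting}

In this section, $M$ satisfies (R1) and (R2), $N$ is a minimal nonzero $\Gamma$-order-ideal of $M$, and $M/N=M_A$ with $A$ reduced.

A \emph{system} $w$ is a choice of lifts $w_j\in M$ of the generators $v_j$. For $\omega=(j,m)$, put $w_\omega=x^mw_j$. The system is \emph{generating} if every element of $M$ has the form $b+w(\alpha)$ with $b\in N$. The \emph{defect} at a state $\omega$ which is not a sink is
\[\delta_\omega=w_\omega-\sum_{\omega\to\omega'}w_{\omega'}\in G(N).\]
The defects of an arbitrary system have no reason to be positive. The goal of the section is the following.

\begin{proposition}\label{lifting}
There is a generating system all of whose defects lie in $N$.
\end{proposition}

We start with any generating system and lower it. The inequalities to be solved can fail in critical cases, and finite generation is what rules those cases out.

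\subsection{Generating systems}
By Lemma \ref{lifts}(2), each of the finitely many generators of $M$ is a sum of an element of $N$ and of shifts of lifts of the $v_j$. Common lower bounds of these lifts form a generating system. Every system below a generating one is generating. If $w$ is generating and $j$ is a sink, then $w_j$ is the least lift of $v_j$, because $v(\alpha)=v_j$ forces $\alpha=(j,0)$ by confluence.

A \emph{$K$-state} is a state with index in the block $K$.

\begin{lemma}[The Level Lemma]\label{level}
Let $w$ be a generating system and $\omega_0$ a $K$-state.
\begin{enumerate}[\upshape(1)]
\item If $v(\alpha)=v_{\omega_0}$ and $p>0$, then each state of $\alpha$ becomes a descendant of $\omega_0$ after its level is shifted by some multiple of $p$.
\item If $v(\alpha)=v_{\omega_0}$, then the sum of $\xi(\omega)$ over the $K$-states $\omega$ of $\alpha$ is $\xi(\omega_0)$.
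\item There is $L\geq0$ such that every lift of $v_{\omega_0}$ has the form $b+w(\alpha)$, where $b\in N$ and all $K$-states of $\alpha$ have level at least $-L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\gamma$ be a common expansion of $\alpha$ and $\omega_0$. The sinks of $\alpha$ occur in $\gamma$. From any other state $\omega$ of $\alpha$, run forever around a cycle through its index. This path meets $\gamma$, and later it meets shifts of $\omega$ by multiples of $p$.

(2) By (1), all indices of $\alpha$ are reachable from $K$. On sums of such states, expansions preserve the sum in question. Now use confluence.

(3) If $\lambda_K>1$, then (2) bounds the levels from below. Let $\lambda_K=1$. Then (2) says that $\alpha$ has exactly one $K$-state. For each generator $g$ from (R2), fix an expression $g=b_g+w(\alpha_g)$. Write the given lift as a sum of shifts of generators and substitute these expressions. The $K$-state comes from one summand $x^mg$.

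This $g$ is comparable. Indeed, if $g$ is an atom, then so is its image. So $\alpha_g$ is a single state on a cycle and $v(\alpha_g)$ is periodic. Then $g$ and some $x^ng$ with $n>0$ are atoms lifting the same nonzero element, and they are equal by Lemma \ref{lifts}(1).

Write $g=x^ng+h$ with $n>0$. Replace $x^mg$ by $x^{m+n}g+x^mh$, and express $x^mh$ through $w$ and $N$. By (2), the new expression still has exactly one $K$-state, which comes from $x^{m+n}g$. Repeating this, we may assume $m\geq0$. So its level is at least the lowest level in $\alpha_g$.
\end{proof}

\subsection{The content}
By Section \ref{sec_simple}, $N$ is the direct sum of the distinct shifts of an order-ideal $N_0$ carrying a trace $\tau$. When $N=\Z^+[\Gamma]$, we take $N_0=\Z^+$ and let $\tau$ be the identity. Extend $\tau$ to $G(N)$ by zero on the other summands. The \emph{content} of $a\in M$ is
\[\ct(a)=\sup\{\tau(b)\mid b\in N,\ b\leq a\}\in[0,\infty].\]
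By refinement, $\ct$ is additive. It agrees with $\tau$ on $N$. Putting $d(\omega)=\tau(\delta_\omega)$, we get
\begin{equation}\label{content}
\ct(w_\omega)=d(\omega)+\sum_{\omega\to\omega'}\ct(w_{\omega'})
\end{equation}
for every $\omega$ which is not a sink.

Let $b\in N$ and $a\in M$. Suppose that, for each $k$, the number $\tau(x^kb)$ is zero or smaller than $\ct(x^ka)$; when $N_0=\Z^+$, equality is also allowed. Then every component of $b$ is below $a$. The components lie in order-ideals with zero pairwise intersections, so $b\leq a$ by refinement.

If we lower $w_j$ to $w_j-b_j$ and put $z(j,m)=\tau(x^mb_j)$, then $d(\omega)$ is replaced by
\begin{equation}\label{newdefect}
e(\omega)=d(\omega)-z(\omega)+\sum_{\omega\to\omega'}z(\omega').
\end{equation}

Finally, let $H$ be a set of states closed under arrows. Call $y\colon H\to\R$ a \emph{potential} if $y(\omega)=d(\omega)+\sum_{\omega\to\omega'}y(\omega')$ for every $\omega\in H$ which is not a sink. Expanding $\omega$ lowers $w(\alpha)$ by $\delta_\omega$ and $y(\alpha)$ by $d(\omega)$. So confluence gives
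\begin{equation}\label{potential}
\tau\bigl(w(\alpha)-w(\alpha')\bigr)=y(\alpha)-y(\alpha')
\end{equation}
whenever $\alpha$ and $\alpha'$ are supported in $H$ and $v(\alpha)=v(\alpha')$.

\subsection{Lifting over a sink}
We prove Proposition \ref{lifting} when $N=\Z^+[\Gamma]s$. Fix a generating system $w$. In this case $d(j,m)$ is the coefficient of $x^{-m}s$ in $\delta_{(j,0)}$, so it vanishes for large $|m|$.

Let $y(\omega)$ be the sum of $d(\omega')$ over all paths from $\omega$ to states $\omega'$ which are not sinks. Only finitely many terms are nonzero. The function $y$ is a potential on all states. It vanishes on sinks and on all levels from some $m_1$ on.

We claim that $\ct(w_\omega)=y(\omega)$ for all $\omega$. Both sides vanish on sinks, whose lifts are least. Let $K$ be a block, and assume the claim for the indices outside $K$ which are reachable from $K$. Let $j\in K$ and take $L$ from Lemma \ref{level}(3) for $\omega_0=(j,0)$. Suppose that $\ct(x^mw_j)>0$ for some $m\geq m_1+L$. Then $w_j-x^{-m}s$ is a lift of $v_j$, so it equals $b+w(\alpha)$ as in Lemma \ref{level}(3). Let $\alpha'$ be $\alpha$ with its levels raised by $m$. By \eqref{potential},
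\[y(j,m)-y(\alpha')=\tau(s+x^mb)\geq1.\]
But $y(j,m)=0$ and $y$ vanishes on the $K$-states of $\alpha'$. On the other states of $\alpha'$, it is nonnegative by the assumption and Lemma \ref{level}(1). This is a contradiction. So the claim holds for $K$-states of high level, and then for all $K$-states by \eqref{content} and downward induction on the level.

Choose $n$ such that $d$ vanishes on the levels below $-n$. Put $b_j=\sum_{m\geq-n}y(j,m)x^{-m}s$. This is a finite sum, and $b_j\leq w_j$ by the claim. The function $z$ equals $y$ on levels at least $-n$ and vanishes below. So \eqref{newdefect} is zero on levels at least $-n$ and nonnegative below. Hence the defects of the system $(w_j-b_j)$ lie in $N$.

\subsection{Lifting over a factor of finite rank}
We now prove Proposition \ref{lifting} when $N$, $p$ and $\mu$ are as in Proposition \ref{simple}(1). Call a function on states \emph{homogeneous} if $y(j,m+p)=\mu^{-p}y(j,m)$. The functions $d$, $\ct(w_\omega)$ and $h(j,m)=\mu^{-m}$ are homogeneous.

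Identify states whose levels differ by a multiple of $p$. This gives a finite graph, in which every vertex that is not a sink lies on a cycle. A \emph{class} is the set of states in one strongly connected component, other than a sink, of this graph. A class $C$ lies over a block $K$, and an arrow from $C$ to a $K$-state ends in $C$. We write $\lambda_C=\lambda_K$. For functions on $C$, put
\[(T_Cy)(\omega)=\sum_{\omega\to\omega'\in C}y(\omega').\]
On homogeneous functions, $T_C$ is an irreducible nonnegative matrix. A Perron vector of $A_K(1/\mu)$ gives a positive homogeneous eigenfunction $\zeta$ of $T_C$. So the spectral radius of $T_C$ is larger than, equal to or smaller than $1$ according as $\lambda_C$ is larger than, equal to or smaller than $\mu$. In the case of equality, let $\ell$ be a positive functional on homogeneous functions with $\ell\circ T_C=\ell$. The range of $1-T_C$ is then $\ker\ell$.

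Call a state $\omega$ \emph{null} if some lift of $v_\omega$ has content $0$, \emph{infinite} if the lifts have content $\infty$, and \emph{intermediate} otherwise. By Lemma \ref{lifts}(2), descendants of null states are null, and descendants of states which are not infinite are not infinite. So the type is constant on each class. Sinks are null.

By Lemma \ref{lifts}(1), we can fix a generating system $w$ with $\ct(w_\omega)=0$ for all null $\omega$. Every lower system has the same property. For such a system and a null state $\omega$, the two terms in the definition of $\delta_\omega$ have content zero and have a common lower bound which lifts $v_\omega$. Hence
\begin{equation}\label{null}
\text{the $N_0$-component of $\delta_\omega$ is zero for every null state $\omega$.}
\end{equation}

\begin{lemma}\label{intermediate}
If $C$ is an intermediate class, then $\lambda_C<\mu$. In particular, there are no intermediate classes when $\mu=1$.
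\end{lemma}
\begin{proof}
Let $\omega_0\in C$. Subtracting elements of $N$ from $w_{\omega_0}$ gives lifts of arbitrarily small content. Suppose $\lambda_C\geq\mu$, and take $L$ from Lemma \ref{level}(3). The function $\ct(w_\omega)$ is positive and homogeneous on $C$. So there is $c>0$ with $\ct(w_\omega)\geq c\,\xi(\omega)$ for all $\omega\in C$ of level at least $-L$. The $K$-states of an expression from Lemma \ref{level}(3) lie in $C$ by part (1) of that lemma. By part (2), every lift of $v_{\omega_0}$ has content at least $c\,\xi(\omega_0)$, which is a contradiction.
\end{proof}

\begin{lemma}\label{infinite}
Let $C$ be an infinite class with no arrow to another infinite class. For $\omega\in C$, put
\[\eta(\omega)=d(\omega)+\sum_{\omega\to\omega'\notin C}\ct(w_{\omega'}).\]
Then either $\lambda_C>\mu$, or $\lambda_C=\mu$ and $\ell(\eta)>0$.
\end{lemma}
\begin{proof}
Suppose not. Let $\omega_0\in C$ and take $L$ from Lemma \ref{level}(3). We find a function $y$ on $C$ and a constant $c\geq0$ such that $(1-T_C)y=\eta$, and $y\geq-c\,\xi$ on the levels at least $-L$.

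If $\lambda_C<\mu$, the homogeneous solution has this property. Let $\lambda_C=\mu$ and $\ell(\eta)\leq0$. Write $m\xi$ for the function $(j,m)\mapsto m\,\xi(j,m)$. Since $T_C\xi=\xi$ and arrows raise the level, $(1-T_C)(m\xi)=-\gamma$ for a positive homogeneous function $\gamma$. Put $\theta=-\ell(\eta)/\ell(\gamma)\geq0$. There is a homogeneous $y_0$ with $(1-T_C)y_0=\eta+\theta\gamma$, and we take $y=y_0+\theta m\xi$.

Let $H$ be the set of descendants of states of $C$. No state of $H\setminus C$ is infinite. Extend $y$ to $H$ by $y(\omega)=\ct(w_\omega)\geq0$. By \eqref{content}, $y$ is a potential.

Let $b\in N$ with $b\leq w_{\omega_0}$. Write $w_{\omega_0}-b=b'+w(\alpha)$ as in Lemma \ref{level}(3). By part (1) of that lemma, $\alpha$ is supported in $H$ and its $K$-states lie in $C$. By \eqref{potential} and part (2),
\[\tau(b)\leq\tau(b+b')=y(\omega_0)-y(\alpha)\leq y(\omega_0)+c\,\xi(\omega_0).\]
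So $w_{\omega_0}$ has finite content, which is a contradiction.
\end{proof}

We now construct a homogeneous function $z$ which vanishes on the null states and satisfies
\begin{equation}\label{goal}
0<z(\omega)<\ct(w_\omega)\quad\text{and}\quad e(\omega)>0
\end{equation}
on all other states, with $e$ as in \eqref{newdefect}. When $\mu=1$, we want $z$ to be integer valued, and we only require $e(\omega)\geq0$.

{\bf Intermediate states.} Let $T$ be the operator which sums over the intermediate successors of an intermediate state. It is block triangular with diagonal blocks $T_C$. By Lemma \ref{intermediate}, its spectral radius on homogeneous functions is smaller than $1$. Put
\[z(\omega)=\ct(w_\omega)-\varepsilon\bigl((1-T)^{-1}h\bigr)(\omega).\]
By \eqref{content}, $e=\varepsilon h$. So \eqref{goal} holds on intermediate states for small $\varepsilon>0$. We also take $\varepsilon$ so small that each inequality $\ell(\eta)>0$ of Lemma \ref{infinite} remains true when $\ct(w_{\omega'})$ is replaced by $z(\omega')$.

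{\bf Infinite states.} Order the infinite classes so that arrows lead only to the same class or to earlier ones. We show by induction that $z$ can be chosen on any initial segment of this list with $e>0$ and with $z/h$ as large as we please. On the next class $C$, we need
\[(1-T_C)z<\eta',\qquad\text{where}\quad\eta'(\omega)=d(\omega)+\sum_{\omega\to\omega'\notin C}z(\omega').\]
If $C$ has an arrow to an earlier infinite class, then we can make $\eta'$ arbitrarily large at the source of that arrow, while $\eta'\geq d$ on $C$. There are three cases.
\begin{enumerate}[1.]
\item $\lambda_C>\mu$. A large multiple of $\zeta$ is a solution.
\item $\lambda_C=\mu$. We can assume $\ell(\eta')>0$. This follows from the preceding remark if $C$ has an arrow to another infinite class, and from Lemma \ref{infinite} and the choice of $\varepsilon$ otherwise. Solve $(1-T_C)z=\eta'-\frac{\ell(\eta')}{\ell(\zeta)}\zeta$, and add a large multiple of $\zeta$.
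\item $\lambda_C<\mu$. By Lemma \ref{infinite}, $C$ has an arrow to another infinite class. The matrix $(1-T_C)^{-1}$ has positive entries. So $z=(1-T_C)^{-1}(\eta'-h)$ is a solution, and it can be made arbitrarily large.
\end{enumerate}
When $\mu=1$, the third case does not occur. In the first case we round a large multiple of $\zeta$ to integers. In the second, $T_C$ is a cyclic permutation matrix and $\eta'$ is an integer vector with positive sum. So $(1-T_C)z\leq\eta'$ has an integer solution, to which we add a large constant.

{\bf Conclusion.} When $\mu>1$, the conditions \eqref{goal} are finitely many strict inequalities and $\tau(G(N_0))$ is dense. So we can perturb $z$ on the states which are not null to make its values lie in $\tau(N_0)$. In both cases there are elements $b_j\in N$ with $\tau(x^mb_j)=z(j,m)$ for all $m$. They satisfy $b_j\leq w_j$ by \eqref{goal}.

Consider the generating system $(w_j-b_j)$. By \eqref{null}, \eqref{goal} and Proposition \ref{simple}(1), the $N_0$-component of each of its defects lies in $N_0$. Every shift of a defect is a defect, so all defects lie in $N$. This completes the proof of Proposition \ref{lifting}.\qed

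\section{Characterization of graph monoids}\label{sec_range}

\begin{theorem}\label{main}
The following conditions are equivalent for a $\Gamma$-monoid $M$.
\begin{enumerate}[\upshape(1)]
\item $M\cong M_E^\Gamma$ for a finite graph $E$.
\item $M$ satisfies {\rm(R1)}, {\rm(R2)} and {\rm(R3)}.
\item $M$ satisfies {\rm(R1)} and {\rm(R2)}, and each composition factor of $M$ is the graph $\Gamma$-monoid of a finite graph.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (1) $\Rightarrow$ (2) holds by Lemma \ref{necessary} and because $o_n\geq0$ for irreducible matrices. The implication (2) $\Rightarrow$ (3) holds by Lemma \ref{lifts}(3), Lemma \ref{forward} and Proposition \ref{simple}.

Assume (3). We use induction on the number of $\Gamma$-order-ideals, starting from $M=0$ and the empty graph. Let $N$ be a minimal nonzero $\Gamma$-order-ideal. Then $N\cong M_{A'}$ and, by induction, $M/N\cong M_A$, with $A$ and $A'$ reduced. Take a generating system $w$ from Proposition \ref{lifting}. Shift the generators $u_l$ of $N$ by a sufficiently negative power of $x$. Then the defect at each index $j$ which is not a sink has the form $\sum_lQ_{jl}u_l$ with $Q_{jl}\in x\Z^+[x]$. Let $Q_{jl}=0$ when $j$ is a sink, and put
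\[\widetilde A=\begin{pmatrix}A&Q\\0&A'\end{pmatrix}.\]
The elements $w_j$ and $u_l$ generate $M$ and satisfy the relations of $M_{\widetilde A}$. So we have a surjection $M_{\widetilde A}\to M$.

An element in the kernel of $G(M_{\widetilde A})\to G(M)$ vanishes in $G(M_A)=G(M/N)$. So it comes from $G(M_{A'})=G(N)$, which embeds in $G(M)$. Hence the kernel is zero. Since $M_{\widetilde A}$ is cancellative, $M_{\widetilde A}\cong M$.
\end{proof}

The next examples satisfy (R1). They show that (R3) and both parts of (R2) are needed.

\begin{example}
\begin{enumerate}
\item Let $M$ be the positive cone of $\Z^2$ with the lexicographic order and the trivial action. Every element is periodic and both composition factors are $\Z^+$. The monoid is not finitely generated, so it does not come from a finite graph.
\item Let $E$ have vertices $v$ and $w$, a loop at each, and an edge from $v$ to $w$. Let $M$ be $M_E^\Gamma$ with the action of $x$ inverted. It is finitely generated and has the same composition factors as $M_E^\Gamma$. However, $v<xv$ in $M$, which is impossible in a graph $\Gamma$-monoid by \cite{HV}.
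\item Order $\Z[\frac13]\oplus\Z[\frac12]^2$ strictly by the first coordinate, and let $x^{-1}$ act by $D=\operatorname{diag}(3,-2,-2)$. Theorem \ref{perron}, applied to $D^2$, shows that the cone is a graph monoid for the action of $x^2$. So (R2) holds. Here $o_1=-1$, so (R3) fails.
\end{enumerate}
\end{example}

\subsection{Components and shifts of finite type}
In the proof of Theorem \ref{main}, both the minimal ideal $N$ and its presentation $A'$ can be chosen freely. This gives the following.

\begin{corollary}\label{prescribed}
Let $M$ satisfy {\rm(R1)} and {\rm(R2)}, and fix a composition series of $M$. For each factor of finite rank, choose a strongly connected finite graph realizing it. Then $M\cong M_E^\Gamma$ for a finite graph $E$ whose strongly connected components containing a cycle are exactly the chosen graphs.
\end{corollary}

\begin{corollary}
A dimension group with an automorphism is the dimension triple of a shift of finite type if and only if its positive cone, with $x$ acting as the inverse of the automorphism, is generated by finitely many comparable elements and satisfies {\rm(R3)}.
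\end{corollary}
\begin{proof}
The dimension triples correspond to the monoids of finite graphs without sinks. Such a monoid is generated by the vertices on cycles, which are comparable. Conversely, if $M_E^\Gamma$ is generated by comparable elements, then all its atoms are periodic, so $E$ has no sinks. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Order-units}
The invariant of the Graded Classification Conjecture also records the class of the identity, which is the element $1_E=\sum_vv$ of $M_E^\Gamma$. For graded matrix algebras over a field, condition (U2) below is the condition found in \cite{Vmat}.

\begin{theorem}\label{pointed}
Let $M$ be a $\Gamma$-monoid and $u\in M$. Let $S$ be the $\Gamma$-order-ideal generated by the atoms which are not periodic. The following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item $(M,u)\cong(M_E^\Gamma,1_E)$ for a finite graph $E$.
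\item $M$ satisfies {\rm(R1)}, {\rm(R2)} and {\rm(R3)}, and the following hold.
\begin{enumerate}
\item[\rm(U1)] Every element of $M/S$ is below an integer multiple of the image of $u$.
\item[\rm(U2)] For every atom $s$ which is not periodic, $\{k\mid x^ks\leq u\}$ is an interval of integers with a least element $d$, and $2x^ds\not\leq u$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main}, we may assume $M=M_E^\Gamma$. By confluence, the atoms which are not periodic are the shifts of sinks. Also, for a sink $s$, the largest $n$ with $nx^ks\leq v(\alpha)$ is the number of paths from the states of $\alpha$ to $(s,k)$. We call it the multiplicity of $x^ks$.

Let $W$ be the set of vertices which lead to a cycle and are reachable from a cycle. Eliminating the other vertices which are not sinks, we present $M$ by the sinks, the set $W$ and relations
\[v=x\sum_{v'\in W}B_{vv'}v'+\sum_{s}q_{vs}s\qquad(v\in W),\]
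where $q_{vs}\in x\Z^+[x]$ and the integer matrix $B$ has no zero row or column. Then $M/S=M_{xB}$. For all large $n$, expanding $u$ gives
\begin{equation}\label{unit}
u=\sum_{v\in W}c_v(n)\,x^nv+\sum_sp_s^n\,s,\qquad p_s^{n+1}=p_s^n+x^n\sum_vc_v(n)q_{vs},
\end{equation}
with $c_v(n)\in\Z^+$ and $p_s^n\in\Z^+[\Gamma]$. By confluence, (U1) holds exactly when all $c_v(n)$ are positive for all $n$ from some $n_0$ on.

If $u=1_E$, then $c_v(n)$ counts the paths of length $n$ ending at $v$, so (U1) holds. The multiplicity of $x^ks$ counts the paths of length $k$ ending at $s$, so (U2) holds.

Conversely, assume (U1) and (U2). For $k\leq n$, the coefficient of $x^k$ in $p_s^n$ is the multiplicity of $x^ks$ in $u$. If all $q_{vs}$ vanish, then $p_s^n$ is independent of $n$. Otherwise, let $e_s=\max_v\deg q_{vs}$. For large $n$, the top degree of $p_s^n$ is $n-1+e_s$, and its coefficients are positive in the degrees from $n_0+e_s$ to $n-1+e_s$. Together with (U2), this shows in both cases that, for large $n$, the support of $p_s^n$ is an interval whose lowest coefficient is $1$. Let $d_s$ be its lowest degree, and fix such an $n$ larger than every $d_s$.

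Let $E'$ have one vertex for each summand $x^nv$ or $x^ks$ of \eqref{unit}, counted with multiplicity, and distinguish one copy of each. A copy of $x^ks$ with $k>d_s$ emits one edge, to the distinguished $x^{k-1}s$. A copy of $x^nv$ emits $B_{vv'}$ edges to the distinguished $x^nv'$, and one edge to the distinguished $x^{n+l-1}s$ for each monomial $x^l$ of $q_{vs}$. All these vertices exist by the preceding paragraph. Eliminating the extra copies and the vertices $x^ks$ with $k>d_s$ returns the presentation of $M$, with shifted generators. So $M_{E'}^\Gamma\cong M$, and $1_{E'}$ corresponds to $u$.
\end{proof}

Theorem \ref{pointed} lists all values which the pointed graded Grothendieck group takes on Leavitt path algebras of finite graphs. By \cite{BD}, one value may be shared by algebras which are not graded isomorphic. Corollary \ref{prescribed} shows that every choice of strongly connected components compatible with a given monoid occurs among the graphs realizing it.

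\end{document}
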